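\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Normal operators and small ideals]{K-homology, algebraic curves and small perturbations of normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction.}

Brown, Douglas and Fillmore, \cite{BDF1}, associated an integer with two projections $P,Q$ whose difference is compact. This is the essential codimension $[P:Q]$, the index of $Q:PH\to QH$. More generally, two families of commuting normal operators with compact difference determine an element of even K-homology. Manuilov and Thomsen built a relative K-homology around such elements and deduced the following, \cite[Theorem 1.1]{MT}. Suppose that $N_1,\dots,N_k$ are commuting normal operators, that $M$ is normal, and that $F(N_1,\dots,N_k)-M$ is compact for a continuous map $F$ from the joint spectrum onto the spectrum of $M$. Then compact perturbations of the $N_i$, again commuting and normal, bring $F(N_1,\dots,N_k)$ arbitrarily close to $M$ in norm. They also noted that equality is in general out of reach.

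The aim of this paper is to find out how small the perturbations can be, and what happens when $M$ is a commuting tuple. For a single $M$ we determine exactly which operator ideals can replace the compact operators. Every ideal larger than the finite rank operators will do. For finite rank there is a new obstruction, which depends on how much of the spectral measure lies on real algebraic curves. For tuples we give necessary and sufficient conditions for compact, Hilbert--Schmidt and finite rank perturbations, and we identify the spectra for which the theorem of Manuilov and Thomsen remains true.

We now describe the results in detail. Let $H$ be a separable infinite dimensional Hilbert space, and let $\F\subseteq\mathcal C_p\subseteq\K$ be the finite rank, Schatten class and compact operators on $H$. Let $N=(N_1,\dots,N_k)$ and $M=(M_1,\dots,M_l)$ each consist of commuting bounded normal operators. Let $X$ be the joint spectrum of $N$, let $F:\C^k\to\C^l$ be continuous, and put $Y=F(X)$. The standing assumption is
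\begin{equation}\label{data}
\sigma(M)\subseteq Y,\qquad F(N)-M\in\K .
\end{equation}
A function given only on $X$ can be extended by Tietze's theorem, and none of our criteria depends on the extension. Given a two-sided ideal $\mathcal J$ of $\mathbb L(H)$ with $\F\subseteq\mathcal J\subseteq\K$, we call $(N,F,M)$ \emph{solvable in $\mathcal J$} if for every $\epsilon>0$ there is a commuting normal tuple $N^\epsilon$ with
$$
N_i^\epsilon-N_i\in\mathcal J\ \text{ for all } i,\qquad \|F(N^\epsilon)-M\|\le\epsilon .
$$
The norm of a tuple is the largest norm of an entry.

Write $E_N$ for the spectral measure of $N$. Let $H_{\alg}$ be the closed span of the subspaces $E_N(\Gamma)H$, where $\Gamma$ runs through the real algebraic curves in $\C^k=\R^{2k}$, points included. The condition that governs finite rank perturbations is that
\begin{equation}\label{supply}
\bigl[E_M(C):E_{F(N)}(C)\bigr]+\dim E_{F(N)}(C)H_{\alg}\ \ge\ 0
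\end{equation}
for every closed and open subset $C$ of $Y$.

\begin{thm}\label{single}
Assume \eqref{data}, and let $M$ be a single normal operator.
\begin{enumerate}
\item[i)] $(N,F,M)$ is solvable in every ideal $\mathcal J\ne\F$, and the joint spectrum of $N^\epsilon$ can be kept inside $X$.
\item[ii)] $(N,F,M)$ is solvable in $\F$ if and only if \eqref{supply} holds.
\end{enumerate}
\end{thm}

Thus the singular values of $N_i^\epsilon-N_i$ can be made to decay as fast as we please. Condition \eqref{supply} is automatic when $Y$ is connected, and also when $H_{\alg}=H$. It can fail already when $k=1$ and $F$ is the identity.

For a tuple $M$ the class $\xi=[M,F(N)]\in K_0(Y)$ enters. Call a finite polyhedron $\Omega\subseteq\C^l$ \emph{admissible} if its interior contains $Y$ and each of its components meets $Y$. Let $\xi_\Omega$ be the image of $\xi$ in $K_0(\Omega)$. A K-homology class is \emph{elementary} if it is a finite integer combination of classes of points.

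\begin{thm}\label{tuples}
Assume \eqref{data}.
\begin{enumerate}
\item[i)] $(N,F,M)$ is solvable in $\K$ if and only if $\xi_\Omega$ is in the range of $F_*:K_0(X)\to K_0(\Omega)$ for all admissible $\Omega$.
\item[ii)] It is solvable in $\mathcal C_2$ if and only if $\xi_\Omega$ is elementary for all admissible $\Omega$. In that case it is solvable in every ideal $\mathcal J\neq\F$.
\item[iii)] It is solvable in $\F$ if and only if $\xi_\Omega$ is elementary for all admissible $\Omega$ and \eqref{supply} holds.
\end{enumerate}
In i) and ii) the joint spectrum of $N^\epsilon$ can be kept inside $X$, and in iii) within distance $\epsilon$ of $X$.
\end{thm}

Let $\tilde K^0(Y)$ denote the kernel of the rank map $K^0(Y)\to C(Y,\Z)$.

\begin{thm}\label{spaces}
For a non-empty compact set $Y\subseteq\C^l$ the following are equivalent.
\begin{enumerate}
\item[a)] Every triple satisfying \eqref{data} with $F(X)=\sigma(M)=Y$ is solvable in $\K$.
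\item[b)] Both conclusions of Theorem \ref{single} hold for every triple satisfying \eqref{data} with $F(X)=Y$.
\item[c)] $\Hom(\tilde K^0(Y),\Z)=0$ and $K^1(Y)$ is torsion free.
\end{enumerate}
For $Y\subseteq\R^3$ they hold if and only if $\R^3\setminus Y$ is connected.
\end{thm}

The closest earlier results are those of \cite{MT}. The range of $F_*$ appears there as the obstruction for compact perturbations, and Theorem 7.2 of \cite{MT} shows that the obstruction vanishes if $\tilde K^0(Y)=0$ and $\Ext(K^1(Y),\Z)=0$. Theorem \ref{tuples} i) is a refinement of that idea. As in \cite{MT}, we rely on the uniqueness theorem of Dadarlat and Eilers, \cite{DE}, which Szab\'o, \cite{Sz}, has recently extended to arbitrary separable coefficient algebras. For normal operators with finite spectrum, essential codimension modulo smaller ideals is treated in \cite{L}.

The main new steps are in Sections \ref{HS}--\ref{split}. In Section \ref{HS} we show that a Hilbert--Schmidt perturbation has an elementary class. Restrictions of this kind on summable extensions go back to Douglas and Voiculescu, \cite{DV}, and were determined modulo torsion for finite complexes by Gong, \cite{G}. Here the torsion has to be controlled too. In Section \ref{rigid} we prove that, away from one algebraic curve, a commuting finite rank perturbation is a conjugation by a unitary in $1+\F$. This may be compared with Ionascu's description of normal rank one perturbations, \cite{I}, and with Voiculescu's theorem on the invariance of absolutely continuous parts, \cite{V}. In Section \ref{split} we prove that on every algebraic curve a finite rank perturbation can create an eigenvector. Algebraic curves and indefinite inner products play related roles in Liv\v sic's theory of commuting non-selfadjoint operators, cf.\ \cite{LKMV}, \cite{APV}.

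The three theorems are proved in Section \ref{normal}. Examples there show that Theorem \ref{single} i) fails for $\mathcal J=\F$, and that $\mathcal C_2$ cannot be replaced by any $\mathcal C_p$ with $p>2$ in Theorem \ref{tuples}. We do not treat the ideals between $\mathcal C_2$ and $\K$ for general tuples, nor do we decide when a finite rank solution can have its spectrum exactly inside $X$.

\section{The class of a pair of tuples.}\label{class}

Taking real and imaginary parts, we may work with self-adjoint operators. From now on a \emph{tuple} is a finite family $a=(a_1,\dots,a_n)$ of commuting bounded self-adjoint operators. Its joint spectrum and essential spectrum in $\R^n$ are $\sigma(a)$ and $\sigma_e(a)$. Only finitely many points of $\sigma(a)$ lie outside a given neighbourhood of $\sigma_e(a)$, and they are eigenvalues of finite multiplicity. Eigenvectors of tuples are always joint eigenvectors.

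Let $c'-c\in\K$, and let $Z$ be a compact set containing both spectra. The two functional calculi form a Cuntz pair and define
$$
[c',c]\in K_0(Z)=KK(C(Z),\C).
$$
We use the following standard facts, cf.\ \cite{HR}. The class is additive under direct sums and is invariant under norm-continuous deformations of the pair. It satisfies $[c'',c]=[c'',c']+[c',c]$ and $g_*[c',c]=[g(c'),g(c)]$ for continuous $g$. Moreover $[UcU^*,c]=0$ for unitaries $U\in1+\K$. The pairing of $[c',c]$ with a projection $e$ over $C(Z)$ is $[e(c'):e(c)]$. In particular the pairing with $1$ is zero, and $[c',c]=0$ if $Z$ is convex. Changing the eigenvalue of one eigenvector from $x$ to $x'$ gives the class $[x']-[x]$. If $Z$ has the homotopy type of a finite graph, every class in $K_0(Z)$ is elementary.

We also use the universal coefficient theorem, \cite{RS}, which gives a natural exact sequence
\begin{equation}\label{uct}
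0\to\Ext(K^1(Z),\Z)\to K_0(Z)\to\Hom(K^0(Z),\Z)\to0 .
\end{equation}
The first lemma is a known continuity property, cf.\ \cite{D}.

\begin{lemma}\label{stable}
Let $b,c^{(1)},c^{(2)},\dots$ be tuples with spectra in a finite polyhedron $\Omega$. If $c^{(j)}-b\in\K$ and $\|c^{(j)}-b\|\to0$, then $[b,c^{(j)}]=0$ in $K_0(\Omega)$ for all large $j$.
\end{lemma}

\begin{proof}
For $g\in C(\Omega)$ the operators $g(b)-g(c^{(j)})$ form a null sequence in $\K$. Hence the pairs assemble to an element of $KK(C(\Omega),c_0)$. Since $K^*(\Omega)$ is finitely generated, the universal coefficient theorem identifies this group with $\bigoplus_jK_0(\Omega)$.
\end{proof}

The converse rests on Theorem 3.12 of \cite{DE}, which says the following. Let $\varphi,\psi$ be faithful unital representations of a separable $C^*$-algebra whose ranges contain no non-zero compact operators. If $\varphi-\psi$ is compact-valued and the $KK$-class of the pair vanishes, then there are unitaries $V_t\in1+\K$ with $V_t\varphi(\cdot)V_t^*\to\psi(\cdot)$ pointwise in norm.

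\begin{lemma}\label{unique}
Let $b$ be a tuple on $H$. Let $Y\supseteq\sigma(b)$ be a compact set with only finitely many points outside each neighbourhood of $\sigma_e(b)$. For every $\epsilon>0$ there is a compact neighbourhood $Z$ of $Y$ with this property: if $c$ is a tuple with $\sigma(c)\subseteq Z$, $c-b\in\K$ and $[b,c]=0$ in $K_0(Z)$, then $\|UcU^*-b\|\le\epsilon$ for some unitary $U\in1+\F$.
\end{lemma}

\begin{proof}
Put $\eta=\epsilon/10$ and $S=\{y\in Y:\dist(y,\sigma_e(b))>\eta\}$. Choose $\delta\le\eta$ so small that the closed $\delta$-balls around the points of the finite set $S$ and the closed $\delta$-neighbourhood $Z_0$ of $Y\setminus S$ are disjoint. Let $Z$ be their union.

Given $c$, the spectral projections of $b$ and $c$ for each ball have the same finite rank, because $[b,c]=0$. After a conjugation by a unitary in $1+\F$ they coincide, and on their ranges $\|b-c\|\le2\delta$. Passing to the orthogonal complement, we may assume that both spectra lie in $Z_0$ and that $[b,c]=0$ in $K_0(Z_0)$.

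Let $g$ be a diagonal tuple on $\ell^2$ whose eigenvalues are dense in $Z_0$ and have infinite multiplicity. The quoted theorem gives a unitary $V\in1+\K$ on $H\oplus\ell^2$ with $\|V(c\oplus g)-(b\oplus g)V\|<\eta$. By approximation we may take $V=1+R$, with $R$ supported on $H_1\oplus H_0$. Here $H_1\subseteq H$ is finite dimensional and $H_0$ is spanned by finitely many basis vectors of $\ell^2$. Restrict to $H\oplus H_0$, and move each eigenvalue of $g|_{H_0}$ by at most $2\eta$ into $\sigma_e(b)$. This gives a tuple $g_0$ on $H_0$ with
$$
\|V(c\oplus g_0)-(b\oplus g_0)V\|<5\eta .
$$

Weyl sequences for $b$ provide isometries $I_j:H_0\to H\ominus H_1$ which tend weakly to $0$ and satisfy $\|bI_j-I_jg_0\|\to0$. Since $c-b$ is compact, also $\|cI_j-I_jg_0\|\to0$. Define $W_j:H\oplus H_0\to H$ by $W_j(h,h_0)=h+I_jh_0$. Then $\|W_j\|^2\le2$, and $W_j$ is isometric on $H_1\oplus H_0$. So $U_j=1+W_jRW_j^*$ is a unitary in $1+\F$. As $c-b=W_j((c-b)\oplus0)W_j^*$, we have
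$$
U_jc-bU_j=W_j\bigl(V(c\oplus g_0)-(b\oplus g_0)V\bigr)W_j^*+o(1).
$$
Thus $U=U_j$ works for large $j$.
\end{proof}

\begin{lemma}\label{realize}
Let $a$ be a tuple on $H$, and let $\zeta\in K_0(\sigma_e(a))$ pair to zero with $1$. There is a unitary $u$ such that $uau^*-a\in\K$ and $[uau^*,a]$ is the image of $\zeta$ in $K_0(\sigma(a))$.
\end{lemma}

\begin{proof}
By the Weyl--von Neumann--Berg theorem for tuples, cf.\ \cite{BDF2}, $a$ is a compact perturbation of a tuple $g$ with $\sigma(g)=\sigma_e(g)=\sigma_e(a)$. By Paschke duality, \cite{Pa}, \cite[Chapters 5 and 8]{HR}, we have $\zeta=[ugu^*,g]$ for a unitary $u$ commuting with $g$ modulo $\K$. Since $[uau^*,ugu^*]=[a,g]$, it follows that $[uau^*,a]=[ugu^*,g]$ in $K_0(\sigma(a))$.
\end{proof}

\section{Hilbert--Schmidt perturbations.}\label{HS}

We start with a formula from the theory of double operator integrals, cf.\ \cite{BS}.

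\begin{lemma}\label{doi}
Let $c,c'$ be tuples with $c'-c\in\mathcal C_2$. There is a finite measure $\nu$ on $\{(x,y)\in\sigma(c')\times\sigma(c):x\ne y\}$ such that
$$
\|g(c')-g(c)\|_2^2=\int\frac{|g(x)-g(y)|^2}{|x-y|^2}\,d\nu(x,y)
$$
for every Lipschitz function $g$ on $\sigma(c')\cup\sigma(c)$.
\end{lemma}

\begin{proof}
Left multiplication $L_i$ by $c_i'$ and right multiplication $R_i$ by $c_i$ are commuting self-adjoint operators on the Hilbert space $\mathcal C_2$. Let $\nu$ be the off-diagonal part of the sum of the spectral measures of the vectors $T_i=c_i'-c_i$ with respect to $(L,R)$.

Suppose that $D=g(c')-g(c)$ belongs to $\mathcal C_2$, and let $\nu_D$ be its spectral measure. The identity $(L_i-R_i)D=(g(L)-g(R))T_i$ gives
$$
|x-y|^2\,d\nu_D=|g(x)-g(y)|^2\,d\nu .
$$
The spectral subspace of the diagonal consists of the $T\in\mathcal C_2$ with $c'T=Tc$. Diagonalizing $T^*T$, we see that it is spanned by rank one operators $e'e^*$, where $e$ and $e'$ are eigenvectors of $c$ and $c'$ with the same eigenvalue. These are orthogonal to $D$. So $\nu_D$ vanishes on the diagonal, and the formula holds for $g$.

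This applies to polynomials. On the spectra, a Lipschitz function is a uniform limit of polynomials with bounded Lipschitz constants. Therefore $D\in\mathcal C_2$ for Lipschitz $g$ as well.
\end{proof}

The first step of the next proof adapts the averaging argument in the deformation theorem of Federer and Fleming, \cite{FF}.

\begin{thm}\label{hs}
Let $c,c'$ be $n$-tuples with $c'-c\in\mathcal C_2$, and let $Z$ be a compact neighbourhood of $\sigma(c)\cup\sigma(c')$. Then $[c',c]\in K_0(Z)$ is elementary.
\end{thm}

\begin{proof}
After rescaling, every cube of side $1$ which meets one of the spectra is contained in $Z$. Below, $A$ denotes various constants which do not depend on the parameter $\eta$.

\smallskip
\emph{Reduction to dimension two.} Assume $n\ge3$, and let $r(x)$ be the third smallest of the numbers $\dist(x_i,\Z+\frac12)$. This function is periodic, $1$-Lipschitz and at most $\frac12$. It is comparable to the distance to a union of planes of codimension three, so $r^{-2}$ is locally integrable. Let $\mu$ be the sum of the first marginal of $\nu$ and of finite scalar spectral measures for $c$ and $c'$. By Fubini's theorem we can translate both tuples by the same vector and arrange that
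\begin{equation}\label{finite}
\int r^{-2}\,d\mu<\infty .
\end{equation}
Let $\Lambda\subseteq Z$ be the union of the closed unit lattice cubes which meet the spectra, and let $\Lambda^{(j)}$ be its $j$-skeleton.

For $0<\eta\le\frac12$ put $r_\eta=\max(r,\eta)$, and let $\theta(t)=\max(-1,\min(t,1))$. Define $\phi^\eta:\R^n\to\R^n$ by
$$
\phi^\eta(x)_i=m+\tfrac12\,\theta\Bigl(\frac{x_i-m}{r_\eta(x)}\Bigr)
\quad\text{when } m\in\Z+\tfrac12,\ |x_i-m|\le\tfrac12 .
$$
This map is continuous, it maps each closed lattice cube into itself, and its local Lipschitz constant at $x$ is at most $A/r_\eta(x)$. It follows that
$$
|\phi^\eta(x)-\phi^\eta(y)|\le A\,|x-y|/r_\eta(x).
$$
Indeed, if $|x-y|\le r_\eta(x)/2$ we integrate along the segment, and otherwise we use that $\phi^\eta$ moves points by at most $\sqrt n$. By Lemma \ref{doi} and \eqref{finite}, the differences $\phi^\eta(c')-\phi^\eta(c)$ are bounded in $\mathcal C_2$.

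On $\{r>0\}$, which carries both spectral measures, $\phi^\eta$ converges pointwise as $\eta\to0$ to a Borel map $\phi$. Hence $\phi(c')-\phi(c)\in\mathcal C_2$. All but at most two coordinates of $\phi(x)$ are integers, so $\phi(c)$ and $\phi(c')$ have their spectra in $\Lambda^{(2)}$. The pairs
$$
\bigl((1-t)c'+t\phi(c'),\ (1-t)c+t\phi(c)\bigr),\qquad t\in[0,1],
$$
consist of tuples with compact difference and with spectra in $\Lambda$. We may therefore replace $(c',c)$ by $(\phi(c'),\phi(c))$, and assume that the spectra lie in $\Lambda^{(2)}$. For $n\le2$ this holds from the start.

\smallskip
\emph{Reduction to dimension one.} By the exact sequence of the pair $(\Lambda^{(2)},\Lambda^{(1)})$, the class $[c',c]\in K_0(\Lambda^{(2)})$ comes from the graph $\Lambda^{(1)}$ if it pairs to zero with the Bott element of each open square. Fix a square and identify it with $[0,1]^2$. Let $e:\R^2\to M_2(\C)$ be a smooth Bott projection which equals a constant $e_\infty$ outside the unit disc. For $z\in[\frac13,\frac23]^2$ and $\eta<\frac16$, put $e_{z,\eta}(x)=e((x-z)/\eta)$ on the square and $e_{z,\eta}=e_\infty$ on the rest of $\Lambda^{(2)}$. The pairing in question is $[e_{z,\eta}(c'):e_{z,\eta}(c)]$, for any $z$ and $\eta$.

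The function $e_{z,\eta}$ has Lipschitz constant at most $A/\eta$. For fixed $x,y$, the set of $z$ with $e_{z,\eta}(x)\ne e_{z,\eta}(y)$ has area at most $2\pi\eta^2$. Lemma \ref{doi}, applied to the matrix entries and the present pair, gives
$$
\int\|e_{z,\eta}(c')-e_{z,\eta}(c)\|_2^2\,dz\le A\int\min\Bigl(1,\frac{\eta^2}{|x-y|^2}\Bigr)\,d\nu(x,y).
$$
The right side tends to $0$ with $\eta$, since $\nu$ lives off the diagonal. For some $z$ and $\eta$ the two projections are thus at distance less than $1$, and their essential codimension is zero.
\end{proof}

\section{Rigidity of finite rank perturbations.}\label{rigid}

By a \emph{curve} in $\R^n$ we mean the set of real points of an algebraic subset of $\C^n$ of dimension at most one. Finite sets are curves, finite unions of curves are curves, and every curve is the real zero set of one real polynomial. For a tuple $a$, let $H_{\alg}(a)$ be the closed span of the spectral subspaces of all curves. We say that a vector is \emph{carried} by a set if its spectral measure is.

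\begin{lemma}\label{koszul}
Let $\mathcal L,\mathcal L'$ be finitely generated $\C[x_1,\dots,x_n]$-modules, all of whose associated primes have dimension at least two. On $\mathcal L\otimes_\C\mathcal L'$ put $\Delta_i=x_i\otimes1-1\otimes x_i$. If $T_1,\dots,T_n\in\mathcal L\otimes_\C\mathcal L'$ satisfy $\Delta_iT_j=\Delta_jT_i$ for all $i,j$, then there is an $S\in\mathcal L\otimes_\C\mathcal L'$ with $T_i=\Delta_iS$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that the modules are non-zero, so that $n\ge2$. After a generic linear change of variables, $x_1$ and $x_2$ are algebraically independent modulo each of the finitely many associated primes. Both modules are then torsion free over $\C[x_1,x_2]$.

We use the following observation, valid over any field. If an endomorphism $B$ has no non-zero finite dimensional invariant subspace, then $B\otimes1-1\otimes B'$ is injective for every endomorphism $B'$. Indeed, if $\sum v_j\otimes v_j'$ lies in the kernel and the $v_j'$ are independent, then the span of the $v_j$ is invariant under $B$.

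It follows that $\Delta_1$ is injective. Its cokernel is $\mathcal L\otimes_{\C[x_1]}\mathcal L'$. This is a tensor product of torsion free modules over a principal ideal domain, so it is torsion free. It therefore embeds in $\mathcal L_\Bbbk\otimes_\Bbbk\mathcal L'_\Bbbk$, where $\Bbbk=\C(x_1)$ and the subscript denotes extension of scalars from $\C[x_1]$. As $\mathcal L_\Bbbk$ is torsion free over $\Bbbk[x_2]$, the observation shows that $\Delta_2$ is injective on the cokernel of $\Delta_1$.

Now $\Delta_2T_1=\Delta_1T_2$ implies that $T_1=\Delta_1S$ for some $S$. Finally $\Delta_1(T_i-\Delta_iS)=\Delta_iT_1-\Delta_iT_1=0$, so $T_i=\Delta_iS$.
\end{proof}

\begin{thm}\label{rigidity}
Let $a,a'$ be tuples with $a'-a\in\F$. There are a curve $\Gamma$ and a unitary $U\in1+\F$ such that $UE_{a'}(\Gamma)U^*=E_a(\Gamma)$ and $Ua'U^*=a$ on $E_a(\R^n\setminus\Gamma)H$.
\end{thm}

\begin{proof}
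Let $G$ be the span of the ranges of the $a_i'-a_i$. Consider the finitely generated modules $\mathcal M=\C[a]G$ and $\mathcal M'=\C[a']G$. The vectors in $\mathcal M$ which are carried by some curve form a submodule. It is finitely generated, so all of them are carried by one curve $\Gamma$. We choose $\Gamma$ so that it serves for $\mathcal M'$ as well. Put
$$
P=E_a(\R^n\setminus\Gamma),\quad P'=E_{a'}(\R^n\setminus\Gamma),\quad
\mathcal L=P\mathcal M,\quad\mathcal L'=P'\mathcal M' .
$$
If $v\in\mathcal M$ and $Pv$ is carried by a curve, then so is $v$, whence $Pv=0$. Thus no non-zero vector of $\mathcal L$ is carried by a curve. An associated prime is the annihilator of a non-zero vector, and that vector is carried by the real zeros of the prime. Hence the associated primes of $\mathcal L$ have dimension at least two. The same holds for $\mathcal L'$ and for its complex conjugate $\overline{\mathcal L'}$.

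Identify $\mathcal L\otimes\overline{\mathcal L'}$ with the span of the rank one operators $vw^*$, where $v\in\mathcal L$ and $w\in\mathcal L'$. Then $\Delta_iT=a_iT-Ta_i'$. The operators
$$
T_i=a_iPP'-PP'a_i'=P(a_i-a_i')P'
$$
lie in this span and satisfy the hypothesis of Lemma \ref{koszul}. We obtain $S=PSP'\in\F$ such that $W=PP'-S$ satisfies $aW=Wa'$.

Let $g$ be a real polynomial whose real zero set is $\Gamma$. Then
$$
g(a)P(1-P')=P\bigl(g(a)-g(a')\bigr)(1-P')\in\F ,
$$
and $g(a)$ is injective on $PH$. So $P(1-P')\in\F$. By symmetry $P'(1-P)\in\F$, and therefore $P-P'$ and $W-P'$ have finite rank.

The self-adjoint finite rank operators $W^*W-P'$ and $WW^*-P$ commute with $a'$ and $a$, respectively. Their ranges are thus spanned by finitely many eigenvectors. Add the corresponding eigenvalues to $\Gamma$, redefine $P$ and $P'$ accordingly, and replace $W$ by $WP'=PW$. Now $W^*W=P'$ and $WW^*=P$, while $aW=Wa'$ and $W-P'\in\F$ still hold.

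Take a finite dimensional $P'$-invariant subspace $G_1$ containing the ranges of $W-P'$ and its adjoint. It reduces $W$, and $W=P'$ on $G_1^\perp$. Extend the partial isometry $W|_{G_1}$ to a unitary on $G_1$, and let $U$ be this unitary on $G_1$ and the identity on $G_1^\perp$. Then $UP'=W$, which gives both assertions.
\end{proof}

\section{Creating eigenvectors.}\label{split}

By Theorem \ref{rigidity}, a tuple with $H_{\alg}(a)=0$ cannot acquire an eigenvector through a finite rank perturbation. We now prove the converse. The perturbation is first made in a slightly larger space with an indefinite inner product, where it can be written down explicitly.

\begin{prop}\label{flex}
Let $\mu\ne0$ be a finite, non-atomic, compactly supported measure carried by a curve, and let $a$ be the tuple of coordinate multiplications on $L^2(\mu)$. There is a tuple $a'$ with $a'-a\in\F$ which has an eigenvector.
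\end{prop}

\begin{proof}
It suffices to perturb $a$ on a reducing subspace, so we may restrict $\mu$ to any set of positive measure. We may thus assume that $\mu$ is carried by an irreducible complex curve. Its real points are Zariski dense in it, so its ideal is generated by real polynomials. Pick a non-singular point in the support of $\mu$, and real polynomials $f_1,\dots,f_{n-1}$ in the ideal with independent gradients there. After a rigid motion this point is $0$, and near $0$ the common real zeros of the $f_j$ form an analytic arc $\gamma(t)$, $|t|\le\tau$, with $\gamma_1(t)=t$.

Let $\kappa(p,q)\in\R^n$ be the vector of signed maximal minors of the $(n-1)\times n$ matrix
$$
\Bigl(\int_0^1\partial_if_j(q+s(p-q))\,ds\Bigr)_{j,i}.
$$
For $n=1$ take $\kappa=1$. The $\kappa_i$ are real polynomials, symmetric in $p$ and $q$. Since $\kappa_1(0,0)\neq0$, we can normalize so that $\kappa_1(0,0)=1$. When $p$ and $q$ lie on the arc, the matrix annihilates $p-q$. As $\kappa(p,q)$ either vanishes or spans the kernel,
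\begin{equation}\label{parallel}
(p_i-q_i)\kappa_j(p,q)=(p_j-q_j)\kappa_i(p,q).
\end{equation}

The functions $z\mapsto\kappa_i(p,z)\kappa_j(z,q)$, with $p,q\in\R^n$, span a finite dimensional real space $\mathcal P$ of analytic functions on the arc. By analyticity there are points $z_1,\dots,z_s\in\gamma([\tau/2,\tau])$ whose evaluations form a basis of the dual of $\mathcal P$. For $0<\eta<\tau/8$ let $\mu_\eta$ be the restriction of $\mu$ to $\gamma([-\eta,\eta])$, normalized to have mass one. There are real numbers $w_j$, bounded independently of $\eta$, such that the signed measure
$$
\lambda=\mu_\eta+\sum_jw_j\delta_{z_j}
$$
annihilates $\mathcal P$. All estimates below are uniform in $\eta$.

Write $L^2(|\lambda|)=L^2(\mu_\eta)\oplus\mathcal G$, where $\dim\mathcal G\le s$. On this space let $J$ be multiplication by the sign of $\lambda$, let $x_i$ be multiplication by the $i$th coordinate, and put
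$$
(D_if)(p)=\int\kappa_i(p,q)f(q)\,d\lambda(q),\qquad A_i=x_i+4\eta D_i .
$$
The $D_i$ have finite rank and bounded norms, and $JA_i$ is self-adjoint. We have $[x_i,D_j]=[x_j,D_i]$ by \eqref{parallel}, and $D_iD_j=0$ by the choice of $\lambda$. Hence the $A_i$ commute.

The circle of radius $\tau/4$ around $0$ has distance at least $\tau/8$ from the spectrum of $x_1$. The corresponding Riesz projection of $x_1$ is the orthogonal projection $\Pi$ onto $L^2(\mu_\eta)$. For small $\eta$ the Riesz projection of $A_1$ differs from $\Pi$ by $O(\eta)$. Its range is therefore the range of $\iota=1+B$, for an operator $B:L^2(\mu_\eta)\to\mathcal G$ of norm $O(\eta)$. This range is invariant under every $A_i$, so $A_i\iota=\iota\tilde a_i$ with commuting operators
$$
\tilde a_i=\Pi A_i\iota=a_i+4\eta\,\Pi D_i\iota
$$
on $L^2(\mu_\eta)$. The operator $S=\iota^*J\iota=1+B^*JB$ is positive and invertible, and $S-1$ has finite rank and norm $O(\eta^2)$. Furthermore $S\tilde a_i=\iota^*JA_i\iota$ is self-adjoint. Thus
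$$
a_i'=S^{1/2}\tilde a_iS^{-1/2}
$$
are commuting self-adjoint operators on $L^2(\mu_\eta)$, and $a_i'-a_i\in\F$.

Testing on the constant function $1$, we find
$$
\langle a_1'1,1\rangle=\int p_1\,d\mu_\eta+4\eta\iint\kappa_1\,d\mu_\eta\,d\mu_\eta+O(\eta^2)\ge3\eta-O(\eta^2).
$$
The essential spectrum of $a_1'$ lies in $[-\eta,\eta]$. For small $\eta$, therefore, $a_1'$ has an eigenvalue of finite multiplicity. Its eigenspace contains an eigenvector of $a'$.
\end{proof}

We need this in a localized form, together with a counterpart for larger ideals. The latter uses the familiar shift along a Weyl sequence.

\begin{lemma}\label{eigen}
Let $a$ be a tuple on a separable Hilbert space $H'$, let $O\supseteq\sigma(a)$ be open, and let $d\in\mathbb N$. Assume that either
\begin{enumerate}
\item[i)] $\mathcal J\ne\F$ and $\dim H'\ge d$, or
\item[ii)] $\mathcal J=\F$ and $\dim H_{\alg}(a)\ge d$.
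\end{enumerate}
Then there are a tuple $a'$ with $d$ orthonormal eigenvectors and a compact set $Z\subseteq O$ containing both spectra, such that $a'-a\in\mathcal J$ and $[a',a]=0$ in $K_0(Z)$. In case i) one can arrange that $\sigma(a')=\sigma(a)$.
\end{lemma}

\begin{proof}
We may assume that $a$ itself has fewer than $d$ independent eigenvectors. In both cases we change $a$ only on finitely many orthogonal reducing subspaces. On each of them the old and the new spectrum lie in one closed ball contained in $O$. Since balls are convex, the class then vanishes on the union $Z$ of $\sigma(a)$ and these balls.

i) Here $H'$ is infinite dimensional. Take $x\in\sigma_e(a)$ and a closed ball $B\subseteq O$ centred at $x$, and work on $E_a(B)H'$. Let $w_1\ge w_2\ge\dots>0$ be the singular values of an operator of infinite rank in $\mathcal J$. Choose orthonormal vectors $v_j$ with $\|(a_i-x_i)v_j\|\le2^{-j-3}w_{2j}$ for all $i$. Let $V$ be the isometry with $Vv_j=v_{j+d}$ which is the identity on the orthogonal complement of the $v_j$. Then
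$$
[a_i,V]=\sum_j\bigl[a_i-x_i,\ (v_{j+d}-v_j)v_j^*\bigr],
$$
and the $j$th term has rank at most two and norm at most $2^{-j-1}w_{2j}$. The singular values of $[a_i,V]$ are therefore dominated by those in the sequence $(w_j)$, so $[a_i,V]\in\mathcal J$. Put $a'=VaV^*+x(1-VV^*)$. Then $v_1,\dots,v_d$ are eigenvectors, the spectrum is unchanged, and
$$
a'-a=[V,a]V^*+(x-a)(1-VV^*)\in\mathcal J .
$$

ii) Now $H_{\alg}(a)$ is not spanned by eigenvectors. So there is a cyclic reducing subspace $L^2(\mu)$, where $\mu\neq0$ is non-atomic and carried by a curve. Choose $d$ disjoint closed balls in $O$ centred at points of the support of $\mu$. For each of them, apply Proposition \ref{flex} to the restriction of $\mu$ to the concentric ball of half the radius. The spectrum of the perturbed tuple outside the original ball consists of finitely many eigenvalues of finite multiplicity. Moving them to the centre is another finite rank perturbation.
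\end{proof}

\section{Normal operators.}\label{normal}

Let $a$ and $b$ be the tuples of real and imaginary parts of $N$ and $M$. Thus $X=\sigma(a)$, $Y=F(X)$ and $\xi=[b,F(a)]$. Put $X_e=\sigma_e(a)$. Since $\sigma_e(b)=F(X_e)$, the set $Y$ satisfies the hypothesis of Lemma \ref{unique}. The admissible polyhedra form a neighbourhood base of $Y$. We first describe the range of $F_*$.

\begin{lemma}\label{range}
Let $\Omega$ be admissible, and let $G_\Omega\subseteq K_0(\Omega)$ be generated by $F_*K_0(X_e)$ and the elementary classes. Let $X'\supseteq X$ be a compact set with only finitely many points outside each neighbourhood of $X_e$, and with $F(X')\subseteq\Omega$. Then $F_*K_0(X')=G_\Omega$.
\end{lemma}

\begin{proof}
Every component of $\Omega$ meets $F(X)$, so $G_\Omega\subseteq F_*K_0(X')$. Choose $\eta>0$ such that $F$ maps the closed $\eta$-neighbourhood of $X_e$ into $\Omega$. Let $S$ be the finite set of points of $X'$ outside this neighbourhood. Define $\rho:X'\to X_e\sqcup S$ by fixing $S$ and sending every other point to a nearest point of $X_e$. This map is continuous, because the points of $X'\setminus X_e$ are isolated. Moving along line segments shows that $F$ and $F\circ\rho$ are homotopic as maps into $\Omega$. Hence $F_*K_0(X')\subseteq F_*K_0(X_e\sqcup S)\subseteq G_\Omega$.
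\end{proof}

\begin{proof}[Proof of Theorem \ref{tuples}]
\emph{Necessity.} Suppose that the triple is solvable in $\mathcal J$, and let $\Omega$ be admissible. Take a tuple $a'$ with $a'-a\in\mathcal J$ and with $F(a')$ sufficiently close to $b$. Then $\sigma(F(a'))$ lies in the interior of $\Omega$, and $[b,F(a')]=0$ in $K_0(\Omega)$ by Lemma \ref{stable}. Consequently
\begin{equation}\label{push}
\xi_\Omega=[F(a'),F(a)]=F_*[a',a],
\end{equation}
where $[a',a]\in K_0(X')$ and $X'=X\cup\sigma(a')$. By Lemma \ref{range}, $\xi_\Omega\in G_\Omega=F_*K_0(X)$.

If $\mathcal J\subseteq\mathcal C_2$, apply Theorem \ref{hs} to a compact neighbourhood of $X'$ which $F$ maps into $\Omega$. It shows that $\xi_\Omega$ is elementary.

Finally let $\mathcal J=\F$, and let $C\subseteq Y$ be closed and open. Take $\Omega$ so small that $C=Y\cap\Omega'$ for a union $\Omega'$ of components of $\Omega$. Conjugation of $a'$ by a unitary in $1+\F$ does not affect \eqref{push}. By Theorem \ref{rigidity} we may therefore assume that, for some curve $\Gamma$, the subspace $E_a(\Gamma)H$ reduces $a'$ and $a'=a$ on its complement. Pairing \eqref{push} with the characteristic function of $\Omega'$, we get
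\begin{align*}
[E_b(C):E_{F(a)}(C)]
&=[E_{F(a')}(\Omega')E_a(\Gamma):E_{F(a)}(C)E_a(\Gamma)]\\
&\ge-\dim E_{F(a)}(C)E_a(\Gamma)H .
\end{align*}
Since $E_a(\Gamma)H\subseteq H_{\alg}$, this gives \eqref{supply}.

\smallskip
\emph{Sufficiency in ii) and iii).} Given $\epsilon>0$, let $Z$ be as in Lemma \ref{unique}, and fix an admissible $\Omega\subseteq Z$. We use only that $\xi_\Omega$ is elementary for this $\Omega$, and that \eqref{supply} holds if $\mathcal J=\F$. Let $\Omega_j$ be the components of $\Omega$, and choose $x^{(j)}\in X$ with $F(x^{(j)})\in\Omega_j$. Then
$$
\xi_\Omega=\sum_jd_j[F(x^{(j)})],\qquad d_j=[E_b(\Omega_j):E_{F(a)}(\Omega_j)],\qquad\sum_jd_j=0 .
$$
The subspaces $H_j=E_{F(a)}(\Omega_j)H$ reduce $a$, and $\dim H_j\ge-d_j$. If $\mathcal J=\F$, then $\dim H_{\alg}(a|_{H_j})\ge-d_j$ by \eqref{supply}.

For each $j$ with $d_j<0$ we apply Lemma \ref{eigen} to $a|_{H_j}$, with $d=-d_j$. As $O$ we take the set of points at distance less than $\epsilon$ from $X$ which $F$ maps into the interior of $\Omega_j$. This produces $-d_j$ orthonormal eigenvectors in $H_j$, by a perturbation in $\mathcal J$ whose class vanishes in $K_0(\Omega)$.

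The total number of these eigenvectors is the sum of the positive $d_j$. We change their eigenvalues so that $d_j$ of them receive the eigenvalue $x^{(j)}$ whenever $d_j>0$. The resulting tuple $a'$ satisfies $a'-a\in\mathcal J$ and $[F(a'),F(a)]=\xi_\Omega$. Its spectrum lies in $X$ if $\mathcal J\ne\F$, and within $\epsilon$ of $X$ if $\mathcal J=\F$.

Now $[b,F(a')]=0$ in $K_0(\Omega)$, and hence in $K_0(Z)$. Lemma \ref{unique} gives a unitary $U\in1+\F$ with $\|F(Ua'U^*)-b\|\le\epsilon$. The normal tuple $N^\epsilon$ corresponding to $Ua'U^*$ satisfies $\|F(N^\epsilon)-M\|\le2\epsilon$, which suffices.

\smallskip
\emph{Sufficiency in i).} Choose $\Omega$ as before. By Lemma \ref{range}, $\xi_\Omega-F_*\zeta$ is elementary for some $\zeta\in K_0(X_e)$. After subtracting a multiple of a point, $\zeta$ pairs to zero with $1$. Let $u$ be given by Lemma \ref{realize}. Then $uau^*$ has spectrum $X$, and $[b,F(uau^*)]=\xi_\Omega-F_*\zeta$ is elementary. The preceding argument applies to $uau^*$ with $\mathcal J=\K$.
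\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
A finite polyhedron in the plane has the homotopy type of a finite graph. Hence every $\xi_\Omega$ is elementary, and Theorem \ref{tuples} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}]
Consider the condition
\begin{enumerate}
\item[d)] $\xi_\Omega$ is elementary for all $\xi\in K_0(Y)$ and all admissible $\Omega$.
\end{enumerate}
Theorem \ref{tuples} shows that d) implies b), and b) clearly implies a).

a) $\Rightarrow$ d): We may assume that $\xi$ pairs to zero with $1$. Let $a$ be a self-adjoint operator whose spectrum is the Cantor set $X$, and let $F$ be continuous with $F(X)=Y$. Then $\sigma_e(F(a))=Y$. By Lemma \ref{realize} there is a unitary conjugate $b$ of $F(a)$ with $b-F(a)\in\K$ and $[b,F(a)]=\xi$. By a) and Theorem \ref{tuples}, $\xi_\Omega\in F_*K_0(X)$. The map $F:X\to\Omega$ factors through a finite union of intervals, so $\xi_\Omega$ is elementary.

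To compare c) and d) we use \eqref{uct} and the fact that $K^*(Y)=\varinjlim K^*(\Omega)$.

c) $\Rightarrow$ d): Fix $\xi$ and $\Omega$. The image of $K^1(\Omega)$ in $K^1(Y)$ is finitely generated and torsion free, hence free. The kernel is finitely generated, so it dies in $K^1(\Omega')$ for some admissible $\Omega'\subseteq\Omega$. Thus $K^1(\Omega)\to K^1(\Omega')$ factors through a free group, and the induced map
$$
\Ext(K^1(\Omega'),\Z)\to\Ext(K^1(\Omega),\Z)
$$
is zero. By c), $\xi$ pairs trivially with $\tilde K^0(Y)$, so $\xi_{\Omega'}$ pairs trivially with $\tilde K^0(\Omega')$. Hence $\xi_{\Omega'}$ is the sum of an elementary class and an element of $\Ext(K^1(\Omega'),\Z)$. The second summand vanishes in $K_0(\Omega)$.

d) $\Rightarrow$ c): The group $\tilde K^0(Y)$ is a direct summand of $K^0(Y)$, so every homomorphism $\tilde K^0(Y)\to\Z$ is given by pairing with some $\xi$. Each element of $\tilde K^0(Y)$ comes from some $\tilde K^0(\Omega)$, which elementary classes annihilate. So the homomorphism is zero.

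Suppose next that $K^1(Y)$ has a finite cyclic subgroup $G\ne0$. Restriction maps $\Ext(K^1(Y),\Z)$ onto $\Ext(G,\Z)\ne0$, so we can choose $\xi\in\Ext(K^1(Y),\Z)$ with non-zero restriction. The inclusion of $G$ factors through some $K^1(\Omega)$. Then $\xi_\Omega$ is a non-zero element of $\Ext(K^1(\Omega),\Z)$. But an elementary class which pairs trivially with $K^0(\Omega)$ is zero. This contradicts d).

Finally let $Y\subseteq\R^3$. Then $K^1(Y)=\check H^1(Y)$ is torsion free, and $\tilde K^0(Y)=\check H^2(Y)$. By Alexander duality the latter group is free, with one generator for each bounded component of $\R^3\setminus Y$.
\end{proof}

\begin{remark}
Condition c) holds for all compact sets of dimension at most one and for all real projective spaces. It also holds for the double suspension $Y$ of the dyadic solenoid, where $\tilde K^0(Y)=0$ and $K^1(Y)=\Z[\frac12]$. In this example
$$
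K_0(Y)\cong\Z\oplus\Ext(\Z[\tfrac12],\Z),
$$
and the second summand is non-zero. A map $F$ from the Cantor set $X$ onto $Y$ is null-homotopic, so $F_*K_0(X)=\Z$. By Lemma \ref{realize} there are thus solvable triples with $\xi\notin F_*K_0(X)$, and the passage to neighbourhoods in Theorem \ref{tuples} i) cannot be omitted. The example also shows that the implication iii) $\Rightarrow$ i) in Theorem 6.3 of \cite{MT} needs an additional hypothesis. The proof of Theorem 1.1 of \cite{MT} does not use that implication.
\end{remark}

We finish with the two examples announced in the introduction.

Let $N$ be multiplication by $z$ on $L^2(X)$, where $X=X_1\sqcup X_2$ is a union of two disjoint closed discs with area measure, and let $F$ be the identity. Use Lemma \ref{eigen} i) to create an eigenvector in $L^2(X_1)$, and move its eigenvalue into $X_2$. This gives a normal operator $M$ with $\sigma(M)=X$ and $[E_M(X_1):E_N(X_1)]=-1$. The difference $M-N$ can be placed in any prescribed ideal other than $\F$. Since $H_{\alg}=0$, condition \eqref{supply} fails, so $M$ has positive distance from the set of all normal finite rank perturbations of $N$. The same happens for two disjoint arcs of the graph of $e^x$, with arc length measure. For two arcs of an algebraic curve such as $y^2=x^3+1$, on the other hand, finite rank perturbations always suffice.

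Finally, let $a$ and $a^-$ be the triples of coordinate functions on $S^2\subseteq\R^3$, acting on the positive and negative spinors. Let $u$ be the unitary phase of the Dirac operator between these spaces. Put $b=u^*a^-u$, and let $F$ be the identity. Then $b-a$ consists of pseudodifferential operators of order $-1$, so it lies in $\mathcal C_p$ for all $p>2$. The triple $(a,F,b)$ is trivially solvable in these ideals. But up to sign $\xi$ is the fundamental class of $S^2$, which pairs non-trivially with the Bott element of a thin shell $\Omega$ around the sphere. By Theorem \ref{tuples} ii), the triple is not solvable in $\mathcal C_2$.

\begin{thebibliography}{99999}

\bibitem[APV]{APV} D. Alpay, A. Pinhas and V. Vinnikov, {\em Commuting operators over Pontryagin spaces with applications to system theory}, arXiv:1806.10704.

\bibitem[BS]{BS} M.Sh. Birman and M. Solomyak, {\em Double operator integrals in a Hilbert space}, Integral Equations Operator Theory {\bf 47} (2003), 131--168.

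\bibitem[BDF1]{BDF1} L.G. Brown, R.G. Douglas and P.A. Fillmore, {\em Unitary equivalence modulo the compact operators and extensions of $C^*$-algebras}, Lecture Notes in Math. {\bf 345}, Springer, 1973, 58--128.

\bibitem[BDF2]{BDF2} \bysame, {\em Extensions of $C^*$-algebras and $K$-homology}, Ann. of Math. {\bf 105} (1977), 265--324.

\bibitem[D]{D} M. Dadarlat, {\em On the topology of the Kasparov groups and its applications}, J. Funct. Anal. {\bf 228} (2005), 394--418.

\bibitem[DE]{DE} M. Dadarlat and S. Eilers, {\em Asymptotic unitary equivalence in $KK$-theory}, K-Theory {\bf 23} (2001), 305--322.

\bibitem[DV]{DV} R.G. Douglas and D. Voiculescu, {\em On the smoothness of sphere extensions}, J. Operator Theory {\bf 6} (1981), 103--111.

\bibitem[FF]{FF} H. Federer and W.H. Fleming, {\em Normal and integral currents}, Ann. of Math. {\bf 72} (1960), 458--520.

\bibitem[G]{G} G. Gong, {\em Smooth extensions for finite CW complexes}, Trans. Amer. Math. Soc. {\bf 342} (1994), 343--358.

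\bibitem[HR]{HR} N. Higson and J. Roe, {\em Analytic K-homology}, Oxford University Press, 2000.

\bibitem[I]{I} E.J. Ionascu, {\em Rank-one perturbations of diagonal operators}, Integral Equations Operator Theory {\bf 39} (2001), 421--440.

\bibitem[LKMV]{LKMV} M.S. Liv\v sic, N. Kravitsky, A.S. Markus and V. Vinnikov, {\em Theory of commuting nonselfadjoint operators}, Kluwer, 1995.

\bibitem[L]{L} J. Loreaux, {\em Restricted diagonalization of finite spectrum normal operators and a theorem of Arveson}, arXiv:1712.06554.

\bibitem[MT]{MT} V. Manuilov and K. Thomsen, {\em Relative K-homology and normal operators}, arXiv:math/0505250. Theorem numbers refer to the version of May 2005.

\bibitem[Pa]{Pa} W.L. Paschke, {\em K-theory for commutants in the Calkin algebra}, Pacific J. Math. {\bf 95} (1981), 427--434.

\bibitem[RS]{RS} J. Rosenberg and C. Schochet, {\em The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. {\bf 55} (1987), 431--474.

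\bibitem[Sz]{Sz} G. Szab\'o, {\em The uniqueness theorem for Kasparov theory}, arXiv:2601.23029.

\bibitem[V]{V} D. Voiculescu, {\em Some results on norm-ideal perturbations of Hilbert space operators}, J. Operator Theory {\bf 2} (1979), 3--37.

\end{thebibliography}
\end{document}
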